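\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\mr}{\mathbf{r}}
\newcommand{\md}{\mathbf{d}}
\newcommand{\mM}{\mathbf{M}}
\newcommand{\mN}{\mathbf{N}}
\newcommand{\mV}{\mathbf{V}}
\newcommand{\mZ}{\mathbf{Z}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Rs}{\mathcal{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Algebro-geometric solutions to the Camassa-Holm equation]{A short proof of the theta-functional formula for solutions to the Camassa-Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of Kalla and Klein which expresses solutions to the Camassa-Holm equation through hyperelliptic theta functions. It uses a single first-order identity between theta functions, obtained here from the residue theorem. Once the operator $1-\partial_x^2$ is split into its two factors, the equation follows from three applications of this identity.
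\end{abstract}

\maketitle

\section{Introduction}

The Camassa-Holm (CH) equation
\begin{equation}
u_{t}+3\,uu_{x}=u_{xxt}+2\,u_{x}u_{xx}+uu_{xxx}-2k\,u_{x} \label{CH intro}
\end{equation}
goes back to the work of Fokas and Fuchssteiner \cite{FF} on hereditary symmetries and to that of Camassa and Holm \cite{CH} on shallow water waves. Its algebro-geometric solutions are given in parametric form: both $u$ and $x$ are expressed through theta functions whose argument is linear in $t$ and in an auxiliary variable $y$. Alber and Fedorov \cite{AF} obtained such solutions from a generalized Jacobi inversion problem. Gesztesy and Holden \cite{GH} treated the whole CH hierarchy by means of Dubrovin-type equations and trace formulae.

The most direct derivation known to us is that of Kalla and Klein \cite[Theorem 3.1]{KK}. They quote two degenerations of Fay's trisecant identity \cite{Fay,Mum}, one of first and one of second order, and deduce two further second-order identities on hyperelliptic surfaces. With these and a relation between the constants involved, they compute the terms of the equation and substitute. For solitons there is a parallel argument by Ohta, Maruno and Feng \cite{OMF}, see also \cite{TMO}. It rests on three bilinear equations, two of which are of second order.

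The purpose of this note is to prove the theorem of Kalla and Klein, for every genus and for arbitrary complex parameters, from the first-order identity alone. With $\rho=\partial x/\partial y$, the CH equation says that $(u-u_{xx}+k)\rho^{2}$ does not depend on time at fixed $y$. We compute successively
\[
\rho,\qquad w=u-u_{x}+k,\qquad w+w_{x}=u-u_{xx}+k.
\]
Each step is one application of the identity, and each result is a single quotient of products of theta functions. No second-order identity and no relation between the constants is needed. The first-order identity itself says that the two residues of a certain differential add up to zero, so we include its proof. Thus we quote only the basic properties of the theta function and of the prime form, and neither Fay's identity nor any result of \cite{KK}.

The ingredients have the following origins. The first-order identity is due to Fay \cite{Fay,Mum}, and proving bilinear identities by residues is a classical technique. The specializations of it that we use already occur as intermediate steps in \cite{KK}. The passage to the variable $y$ is the usual reciprocal transformation, see Schiff \cite{Sch}. The conservation law above and the combinations $u\pm u_{x}$ are standard tools in the analysis of the CH equation, see Constantin \cite{Con}. Closest to our calculation is an observation of Adler and Shabat \cite[Statement 7]{AS}, stated there without proof: common solutions of a dressing chain and of a Volterra-type lattice satisfy the CH equation written in the variable $y$. The corresponding bilinear equations appear in the work of Pritula and Vekslerchik \cite{PV1}, who also derived hyperelliptic solutions of the Volterra hierarchy from Fay's identity \cite{PV2}. Our contribution is to combine these ideas into a short and complete proof.

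In section 2 we fix the notation and prove the first-order identity. Section 3 contains the theorem and its proof. In section 4 we comment on the relation to the lattices of \cite{AS}.

\section{Theta functions and the prime form}

Throughout this section $\Rs_{g}$ is an arbitrary compact Riemann surface of genus $g>0$. Our normalizations agree with those of \cite{KK}.

\subsection{Theta functions}

Fix a canonical homology basis $(\mathcal{A},\mathcal{B})$. Let $\omega=(\omega_{1},\ldots,\omega_{g})^{t}$ be the holomorphic differentials with $\int_{\mathcal{A}_{i}}\omega_{j}=2\mathrm{i}\pi\delta_{ij}$, and let $\B$ be the matrix of their $\mathcal{B}$-periods. With $\langle\mathbf{u},\mathbf{v}\rangle=\sum_{j}u_{j}v_{j}$, the theta function
\[
\Theta(\z)=\sum_{\mathbf{n}\in\Z^{g}}\exp\left\{\tfrac12\langle\B\mathbf{n},\mathbf{n}\rangle+\langle\mathbf{n},\z\rangle\right\},\qquad \z\in\C^{g},
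\]
is entire and even, and for $\mN,\mM\in\Z^{g}$ it satisfies
\begin{equation}
\Theta(\z+2\mathrm{i}\pi\mN+\B\mM)=\exp\left\{-\tfrac12\langle\B\mM,\mM\rangle-\langle\mM,\z\rangle\right\}\Theta(\z). \label{per}
\end{equation}

Points are taken on the universal cover of $\Rs_{g}$, so that $\int_{a}^{b}:=\int_{a}^{b}\omega$ is a well-defined vector. At each marked point $a$ we fix an arbitrary local parameter $\xi_{a}$ with $\xi_{a}(a)=0$, and put
\[
\mV_{a}=\frac{\omega}{\ud\xi_{a}}\Big|_{a},\qquad D_{a}=\sum_{j=1}^{g}V_{a,j}\,\partial_{z_{j}}.
\]

\subsection{The prime form}

Let $\Theta[\delta]$ be a theta function with non-singular odd characteristic. The prime form is
\[
E(P,Q)=\frac{\Theta[\delta](\int_{Q}^{P})}{h(P)\,h(Q)},\qquad h^{2}=\sum_{j=1}^{g}\partial_{z_{j}}\Theta[\delta](0)\,\omega_{j}.
\]
We use the following standard properties, see \cite[Chapter II]{Fay} or \cite[Chapter IIIb, \S1]{Mum}.
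\begin{itemize}
\item[(E1)] $E$ is a holomorphic form of weight $-\frac12$ in each variable, $E(Q,P)=-E(P,Q)$, and $E(P,Q)$ vanishes only if $P$ and $Q$ lie over the same point of $\Rs_{g}$.
\item[(E2)] In the local parameter $\xi=\xi_{a}(P)$ one has $E(P,a)=\xi\,(1+O(\xi^{2}))$.
\item[(E3)] If $P$ is moved along a cycle with period $2\mathrm{i}\pi\mN+\B\mM$, then $E(P,Q)$ is multiplied by $\pm\exp\{-\frac12\langle\B\mM,\mM\rangle-\langle\mM,\int_{Q}^{P}\rangle\}$. The sign depends only on the cycle.
\end{itemize}
At marked points, $E$ is evaluated in the chosen local parameters. For $a,b,c$ lying over distinct points of $\Rs_{g}$ define
\begin{equation}
p_{1}(a,b,c)=\frac{\ud}{\ud\xi_{b}}\ln\frac{E(P,c)}{E(P,a)}\Big|_{P=b},\qquad
p_{2}(a,b,c)=\frac{E(a,c)}{E(b,a)\,E(b,c)}\neq0. \label{p12}
\end{equation}
Inserting the definition of $E$ gives the expressions for these constants used in \cite{KK}; in particular $p_{1}(a,b,c)=-D_{b}\ln\big(\Theta[\delta](\int_{a}^{b})/\Theta[\delta](\int_{c}^{b})\big)$.

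\begin{proposition}[Fay]\label{prop Fay}
For $a,b,c$ as above, the following identity between meromorphic functions of $\z\in\C^{g}$ holds:
\begin{equation}
\big(D_{b}-p_{1}(a,b,c)\big)\,\frac{\Theta(\z+\int_{c}^{a})}{\Theta(\z)}
=p_{2}(a,b,c)\,\frac{\Theta(\z+\int_{b}^{a})\,\Theta(\z+\int_{c}^{b})}{\Theta(\z)^{2}}. \label{Fay}
\end{equation}
\end{proposition}

\begin{proof}
Put $\z'=\z+\int_{c}^{a}$ and consider the one-form
\[
\eta(P)=\frac{\Theta(\z+\int_{b}^{P})}{E(P,b)}\cdot\frac{\Theta(\z'-\int_{b}^{P})}{E(P,b)}\cdot\frac{E(P,c)}{E(P,a)}.
\]
By \eqref{per} and (E3), moving $P$ along a cycle multiplies the three factors by $\pm e^{-\langle\mM,\z\rangle}$, $\pm e^{\langle\mM,\z'\rangle}$ (with the same sign) and $e^{\langle\mM,\z-\z'\rangle}$. Hence $\eta$ is a meromorphic differential on $\Rs_{g}$. By (E1) and (E2) it has at most a simple pole at $a$ and a double pole at $b$, with residues
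\begin{align*}
\operatorname{Res}_{a}\eta&=\frac{E(a,c)}{E(b,a)^{2}}\;\Theta(\z+{\textstyle\int_{b}^{a}})\,\Theta(\z+{\textstyle\int_{c}^{b}}),\\
\operatorname{Res}_{b}\eta&=\frac{E(b,c)}{E(b,a)}\,\Big(\Theta(\z')\,D_{b}\Theta(\z)-\Theta(\z)\,D_{b}\Theta(\z')+p_{1}(a,b,c)\,\Theta(\z)\,\Theta(\z')\Big).
\end{align*}
Their sum is zero. Dividing it by $\Theta(\z)^{2}E(b,c)/E(b,a)$ gives \eqref{Fay}.
\end{proof}

\section{Algebro-geometric solutions of the Camassa-Holm equation}

From now on $\Rs_{g}$ is the hyperelliptic surface $\mu^{2}=\prod_{i=1}^{2g+2}(\lambda-\lambda_{i})$ with distinct $\lambda_{i}\in\C$, and $\sigma(\lambda,\mu)=(\lambda,-\mu)$. Let $e$ be a ramification point, and let $a\neq b$ satisfy $\sigma(a)=b$. Let $\ell$ be a contour from $a$ through $e$ to $b$, and put $\mr=\int_{\ell}\omega$. We lift the three points to the universal cover along $\ell$. If $\ell$ avoids the basis cycles, as it does in \cite{KK}, the integrals between these points are the usual ones on the dissected surface; we do not need this restriction.

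Since $\sigma^{*}\omega=-\omega$, the vectors $\int_{a}^{e}$ and $\int_{e}^{b}$ agree modulo periods. As in \cite[proof of Proposition 3.1]{KK}, we work with the normalization
\begin{equation}
\int_{a}^{e}=\int_{e}^{b}=\frac{\mr}{2}. \label{half}
\end{equation}
It holds when the second half of $\ell$ is the image of the first half under $\sigma$, traversed backwards. All other contours are reduced to this case in section \ref{sec contour}.

\subsection{Identities between theta functions and the main theorem}

Write $\theta_{n}=\Theta(\z+n\,\mr/2)$ for $n\in\Z$, and
\[
\alpha_{1}=p_{1}(b,e,a),\qquad \beta_{1}=p_{2}(b,e,a),\qquad \gamma=p_{1}(e,b,a),\qquad \beta_{2}=p_{2}(e,b,a).
\]

\begin{proposition}
For all $n\in\Z$,
\begin{align}
(D_{e}-\alpha_{1})\,\frac{\theta_{n+1}}{\theta_{n-1}}&=\beta_{1}\,\frac{\theta_{n}^{2}}{\theta_{n-1}^{2}}, \label{Ie}\\
(D_{b}-\gamma)\,\frac{\theta_{n+1}}{\theta_{n}}&=\beta_{2}\,\frac{\theta_{n-1}\,\theta_{n+2}}{\theta_{n}^{2}}. \label{Ib}
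\end{align}
\end{proposition}

\begin{proof}
By \eqref{half}, the first formula is \eqref{Fay} for the triple $(b,e,a)$ at the point $\z+(n-1)\mr/2$. The second is \eqref{Fay} for the triple $(e,b,a)$ at the point $\z+n\,\mr/2$.
\end{proof}

\begin{theorem}[Kalla and Klein]\label{thm}
Let $\md\in\C^{g}$ and $k,\zeta\in\C$ be arbitrary, and set
\[
\alpha_{1}=p_{1}(b,e,a),\qquad \alpha_{2}=2\,p_{1}(e,b,a)+k,\qquad \mZ=\mV_{e}\,y+\mV_{b}\,t.
\]
If the function $y=y(x,t)$ of $x,t\in\R$ is defined implicitly by
\begin{equation}
x+\alpha_{1}\,y+\alpha_{2}\,t+\zeta=\ln\frac{\Theta(\mZ-\md+\frac{\mr}{2})}{\Theta(\mZ-\md-\frac{\mr}{2})}, \label{implicit}
\end{equation}
then
\begin{equation}
u(x,t)=D_{b}\ln\frac{\Theta(\mZ-\md+\frac{\mr}{2})}{\Theta(\mZ-\md-\frac{\mr}{2})}-\alpha_{2} \label{sol}
\end{equation}
solves the CH equation \eqref{CH intro}.
\end{theorem}

Here $y$ may be any differentiable complex-valued solution of \eqref{implicit} on an open subset of $\R^{2}$.

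\begin{proof}
Evaluate the $\theta_{n}$ at $\z=\mZ-\md$, and define holomorphic functions of $(y,t)$, locally where $\theta_{1}\theta_{-1}\neq0$, by
\[
X=\ln\frac{\theta_{1}}{\theta_{-1}}-\alpha_{1}\,y-\alpha_{2}\,t-\zeta,\qquad \rho=\partial_{y}X.
\]
Let $\frac{\ud}{\ud t}$ denote the time derivative at fixed $y$. On functions of $\z$, the operators $\partial_{y}$ and $\frac{\ud}{\ud t}$ act as $D_{e}$ and $D_{b}$. Thus \eqref{implicit} and \eqref{sol} read $x=X$ and $u=\frac{\ud X}{\ud t}$. The first relation gives $\rho\,y_{x}=1$, so $\rho\neq0$, and $y$ is analytic by the implicit function theorem. The chain rule gives
\[
\partial_{x}=\frac1\rho\,\partial_{y},\qquad \frac{\ud}{\ud t}=\partial_{t}+u\,\partial_{x},\qquad u_{x}=\frac{\ud}{\ud t}\ln\rho.
\]
With $m=u-u_{xx}+k$, equation \eqref{CH intro} is $m_{t}+u\,m_{x}+2\,m\,u_{x}=0$, and the left-hand side of the latter equals $\rho^{-2}\frac{\ud}{\ud t}(m\rho^{2})$. It is therefore enough to show that $m\rho^{2}$ is constant.

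First, \eqref{Ie} with $n=0$ gives
\begin{equation}
\rho=D_{e}\ln\frac{\theta_{1}}{\theta_{-1}}-\alpha_{1}=\beta_{1}\,\frac{\theta_{0}^{2}}{\theta_{1}\,\theta_{-1}}. \label{rho}
\end{equation}
In particular $\theta_{0}\neq0$. Next, \eqref{rho}, the relation $\alpha_{2}=2\gamma+k$, and \eqref{Ib} with $n=0$ give
\[
w:=u-u_{x}+k=\frac{\ud}{\ud t}(X-\ln\rho)+k=2\,D_{b}\ln\frac{\theta_{1}}{\theta_{0}}-2\gamma
=2\beta_{2}\,\frac{\theta_{-1}}{\theta_{1}}\cdot\frac{\theta_{2}}{\theta_{0}}.
\]
Finally, $m=w+w_{x}$. Since $D_{e}\ln(\theta_{-1}/\theta_{1})=-\rho-\alpha_{1}$, the product rule and \eqref{Ie} with $n=1$ give
\[
m\rho=(\rho+D_{e})\,w=2\beta_{2}\,\frac{\theta_{-1}}{\theta_{1}}\,(D_{e}-\alpha_{1})\,\frac{\theta_{2}}{\theta_{0}}
=2\beta_{1}\beta_{2}\,\frac{\theta_{1}\,\theta_{-1}}{\theta_{0}^{2}}.
\]
Multiplying by \eqref{rho}, we obtain $m\rho^{2}=2\beta_{1}^{2}\beta_{2}$.
\end{proof}

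Formula \eqref{rho} also shows where the implicit function exists. As $\beta_{1}\neq0$, a solution $(x,y,t)$ of \eqref{implicit} lies on a differentiable branch $y(x,t)$ exactly when $\Theta(\mZ-\md)\neq0$.

\subsection{Dependence on the contour}\label{sec contour}

We check that nothing is lost by the normalization \eqref{half}. Let $\ell$ be any contour from $a$ through $e$ to $b$. Let $\ell_{0}$ be the symmetric contour with the same first half, and $\mr_{0}=\int_{\ell_{0}}\omega$. Then $\mr-\mr_{0}=2\mathrm{i}\pi\mN+\B\mM$ for some $\mN,\mM\in\Z^{g}$. Put $\md_{0}=\md+(\mr-\mr_{0})/2$.

In passing from the data $(\ell_{0},\md_{0})$ to $(\ell,\md)$, the right-hand side of \eqref{implicit} changes by $-\langle\mM,\mZ\rangle$ plus a constant, by \eqref{per}. By (E3) and \eqref{p12}, the constant $\alpha_{1}$ changes by $-\langle\mM,\mV_{e}\rangle$, and $\alpha_{2}$ is unchanged. Hence $X$ changes by $-\langle\mM,\mV_{b}\rangle\,t$ plus a constant. This is the same as keeping $(\ell_{0},\md_{0})$, changing $\zeta$, and replacing $k$ by $k+\langle\mM,\mV_{b}\rangle$.

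By Theorem \ref{thm}, formulae \eqref{implicit} and \eqref{sol} therefore define, for every contour $\ell$, a solution of \eqref{CH intro} with parameter $k+\langle\mM,\mV_{b}\rangle$. A function with $u_{x}\not\equiv0$ solves \eqref{CH intro} for at most one value of the parameter, so this statement cannot be improved.

\section{Conclusion}

The theta-functional formula for solutions of the CH equation follows from one residue computation and the factorization $1-\partial_{x}^{2}=(1+\partial_{x})(1-\partial_{x})$. The hyperelliptic involution enters only through \eqref{half}, which places all the theta functions that occur in a single sequence $\theta_{n}$.

This sequence is also the link to \cite{AS}. By \eqref{Ie} and \eqref{Ib}, the functions $X_{n}=\ln(\theta_{n+1}/\theta_{n-1})-\alpha_{1}y-\alpha_{2}t-\zeta$ satisfy
\[
\partial_{y}X_{n}\;\partial_{y}X_{n+1}=\beta_{1}^{2}\,e^{X_{n}-X_{n+1}},\qquad
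\frac{\ud X_{n}}{\ud t}+k=\beta_{2}\left(e^{X_{n+1}-X_{n}}+e^{X_{n}-X_{n-1}}\right).
\]
Up to scaling, these are the two lattices of Adler and Shabat. The derivation in \cite{KK} eliminates $\theta_{\pm2}$ to obtain closed second-order equations for $\theta_{-1},\theta_{0},\theta_{1}$. Keeping $\theta_{2}$ is what allows every step above to remain of first order.

\end{document}
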